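\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Xf}{X_{\mathrm{fin}}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Homeo}{Homeo}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Superrigidity for left-right wreath product actions]{An elementary proof of continuous orbit equivalence superrigidity for left-right wreath product actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang proved that the left-right wreath product action with base $\Z/p\Z$ over a finitely generated, non-torsion, non-amenable icc group is continuous orbit equivalence superrigid. We give a short proof from the definitions. It uses neither Popa's cocycle superrigidity theorem, nor ergodic theorems, nor operator algebras, and it needs neither finite generation nor non-amenability. The main tool is the set of coordinates on which a function depends.
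\end{abstract}

\maketitle

\section{Introduction}

Throughout, acting groups and targets of cocycles are countable and discrete, spaces are compact Hausdorff, and groups act on spaces by homeomorphisms. A group is \textit{icc} if all of its conjugacy classes other than $\{e\}$ are infinite.

Li \cite{Li} began the systematic study of continuous orbit equivalence, which compares two actions through a homeomorphism that matches their orbits by continuous cocycles (Definition \ref{def: coe}). An action is \textit{continuous orbit equivalence superrigid} when every topologically free action that is equivalent to it in this sense is topologically conjugate to it.

In the measurable setting, Drimbe and Vaes \cite[Theorem 5.1]{DV} described the free actions that give rise to a left-right wreath product equivalence relation. Jiang \cite[Theorem 1.1]{J} found a topological counterpart, which provided explicit minimal, topologically free, superrigid actions. The purpose of this paper is to give an elementary proof of Jiang's theorem, in the following stronger form.

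\begin{thm}\label{thm: main}
Let $p$ be a prime and let $H$ be an icc group containing an element of infinite order. Then the left-right wreath product action
\[(\Z/p\Z)\wr_H(H\times H)\curvearrowright(\Z/p\Z)^H\]
is topologically free, minimal and continuous orbit equivalence superrigid.
\end{thm}

In \cite{J}, the group $H$ is also required to be finitely generated and non-amenable. As in that paper, the theorem rests on a statement about cocycles. The next result contains \cite[Theorem 1.2]{J}, because a cyclic subgroup of a non-amenable group has infinite index.

\begin{thm}\label{thm: cocycle}
Let $H$ be a group with an infinite cyclic subgroup $\langle a\rangle$ of infinite index, and let $X_0$ be a finite set with $|X_0|\geq 2$. Then the left-right shift $H\times H\curvearrowright X_0^H$ is continuous cocycle superrigid.
\end{thm}

Let us compare our argument with the earlier ones. Jiang obtains a measurable transfer map from Popa's cocycle superrigidity theorem \cite{Popa} and makes it continuous by a Liv\v{s}ic type argument. Bruce and Takeishi \cite[Theorem 2.12]{BT} recently noted that the conclusion of Theorem \ref{thm: cocycle} holds for all infinite finitely generated groups that are not virtually cyclic. They deduce the one-ended case from the work of Chung--Jiang \cite{CJ} and Cohen \cite{Cohen}. For groups with infinitely many ends, such as non-abelian free groups, they appeal to \cite{J}, and hence to Popa's theorem.

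We use instead the homoclinic method of Schmidt \cite{Schmidt}, as developed in \cite{CJ, Cohen}. Iterating the left translation by $a$ forwards and backwards gives two candidate transfer maps $b_+$ and $b_-$, and the difficulty is to prove that they agree. In \cite{CJ, Cohen}, this is done using one-endedness. Our observation is that the right translations force agreement whatever the number of ends. Indeed, the set of coordinates on which $b_+b_-^{-1}$ depends is invariant under right translations, and it lies in finitely many cosets of $\langle a\rangle$. So it is empty. Removing an obstruction by means of commuting maps is an idea familiar from actions of higher rank abelian groups \cite{KS, Schmidt}.

The deduction of Theorem \ref{thm: main} also becomes short. In \cite{J}, it involves a unitary representation, groupoid C$^*$-algebras and infinite tensor products of von Neumann algebras. Here we place the two acting groups in one topological full group and arrange that both contain $H\times H$. The base group of the wreath product is then recovered as the centralizer of the diagonal subgroup. No result from the literature is used in the proof of either theorem. We treat only the left-right action, and not the other index sets allowed in \cite[Theorems 3.1 and 4.7]{J}.

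Section \ref{sec: prelim} contains the definitions and two simple lemmas. Theorem \ref{thm: cocycle} is proved in Section \ref{sec: cocycle} and Theorem \ref{thm: main} in Section \ref{sec: coe}. Section \ref{sec: questions} lists two questions.

\section{Preliminaries}\label{sec: prelim}

\subsection{Left-right shifts and wreath product actions}

Let $H$ be a group and $X_0$ a finite set with $|X_0|\geq 2$. We always write
\[\Gamma=H\times H,\qquad \Delta=\{(h,h):h\in H\},\qquad X=X_0^H.\]
The group $\Gamma$ acts on $H$ by $(g,h)i=gih^{-1}$. The \textit{left-right shift} $\Gamma\curvearrowright X$ is given by $(\gamma x)_i=x_{\gamma^{-1}i}$. Since $\Delta$ acts on $H$ by conjugation, for icc $H$ we have:
\begin{equation}\label{eq: icc}
\text{every finite $\Delta$-invariant subset of $H$ is contained in $\{e\}$.}
\end{equation}

For $\Lambda\leq\Sym(X_0)$, put $W(\Lambda)=\Lambda\wr_H\Gamma=(\bigoplus_H\Lambda)\rtimes\Gamma$. The \textit{left-right wreath product action} $W(\Lambda)\curvearrowright X$ is
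\[(\lambda\gamma x)_i=\lambda_i x_{\gamma^{-1}i}\qquad(\lambda\in\textstyle\bigoplus_H\Lambda,\ \gamma\in\Gamma).\]
In Theorem \ref{thm: main}, $\Lambda$ is the group of translations of $X_0=\Z/p\Z$. Denote the $i$-th summand of $\bigoplus_H\Lambda$ by $\Lambda_{(i)}$. Then $\gamma\Lambda_{(i)}\gamma^{-1}=\Lambda_{(\gamma i)}$, so $\Gamma$ and $\Lambda_{(e)}$ generate $W(\Lambda)$. Note that $\Lambda_{(e)}$ commutes with $\Delta$.

\subsection{Topologically free and minimal actions}

An action is \textit{topologically free} if no non-trivial group element fixes a non-empty open set pointwise. It is \textit{minimal} if all orbits are dense.

\begin{lem}\label{lem: wreath}
Let $H$ be an infinite icc group and let $\Lambda\leq\Sym(X_0)$.
\begin{enumerate}
\item[(i)] If $\Lambda$ acts freely on $X_0$, then $W(\Lambda)\curvearrowright X$ is topologically free.
\item[(ii)] If $\Lambda$ acts transitively on $X_0$, then $W(\Lambda)\curvearrowright X$ is minimal.
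\item[(iii)] An element of $W(\Lambda)$ with finitely many $\Delta$-conjugates lies in $\Lambda_{(e)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w\in W(\Lambda)$ as $w=\lambda\gamma$ with $\gamma=(g,h)$.

(i) If $\gamma=e$ and $\lambda\neq e$, then $w$ has no fixed point. Let $\gamma\neq e$. The equation $\gamma i=i$ says that $i^{-1}gi=h$. It fails for all $i$ if $g=e$, and for infinitely many $i$ if $g\neq e$, as $H$ is icc. If $wx=x$ and $\gamma i\neq i$, then changing the single coordinate $x_i$ destroys the equality $x_i=\lambda_ix_{\gamma^{-1}i}$. We may take $i$ outside any given finite set, so every neighbourhood of $x$ contains a point moved by $w$.

(ii) The orbit of $x$ contains all points that differ from $x$ in finitely many coordinates.

(iii) If $w$ has finitely many $\Delta$-conjugates, then $g$ and $h$ have finite conjugacy classes, so $\gamma=e$. Now apply \eqref{eq: icc} to the union of the supports of the $\Delta$-conjugates of $\lambda$.
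\end{proof}

\subsection{Continuous cocycle superrigidity}

A \textit{cocycle} for an action $K\curvearrowright X$ is a map $c:K\times X\to G$ into a group such that $c(kl,x)=c(k,lx)c(l,x)$. For any map $b:X\to G$, the formula $\omega(k,x)=b(kx)c(k,x)b(x)^{-1}$ defines another cocycle. The action is \textit{continuous cocycle superrigid} if, for every $G$ and every continuous cocycle $c$, there are a continuous \textit{transfer map} $b$ and a homomorphism $\delta:K\to G$ such that $\omega(k,x)=\delta(k)$ for all $k$ and $x$.

\subsection{Continuous orbit equivalence}\label{subsec: coe}

\begin{definition}[{\cite[Definition 2.5]{Li}}]\label{def: coe}
Actions $W\curvearrowright X$ and $G\curvearrowright Y$ are continuously orbit equivalent if there exist a homeomorphism $\varphi:X\to Y$ and continuous maps $c:W\times X\to G$ and $c':G\times Y\to W$ satisfying
\[\varphi(wx)=c(w,x)\varphi(x),\qquad\varphi^{-1}(gy)=c'(g,y)\varphi^{-1}(y)\]
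identically. They are topologically conjugate if $\varphi(wx)=\theta(w)\varphi(x)$ identically for some homeomorphism $\varphi$ and some isomorphism $\theta:W\to G$.
\end{definition}

We use a standard reformulation. The \textit{topological full group} $[[G]]$ of $G\leq\Homeo(X)$ is the group of homeomorphisms $f$ that agree near each point $x$ with some element of $G$. If $G$ is topologically free, this element is unique, and we call it $c_G(f,x)$. By uniqueness, $c_G(f,\cdot)$ is locally constant, $c_G$ satisfies the cocycle identity on $[[G]]\times X$, and $c_G(g,x)=g$ for $g\in G$.

Suppose that $W\curvearrowright X$ and $G\curvearrowright Y$ are topologically free and continuously orbit equivalent. Both actions are faithful, so identifying $Y$ with $X$ through $\varphi$ makes $W$ and $G$ subgroups of $\Homeo(X)$. Definition \ref{def: coe} then gives $W\leq[[G]]$ and $G\leq[[W]]$, that is, $[[G]]=[[W]]$. For $w\in W$, $g\in G$ and $x\in X$, we have
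\begin{equation}\label{eq: inverse}
c_G(w,x)=g\iff c_W(g,x)=w,
\end{equation}
since both sides say that $g$ and $w$ agree near $x$.

\subsection{Essential coordinates}

Fix a symbol $0\in X_0$ and let $\zero\in X$ be the corresponding constant configuration. Let $\Xf$ be the set of $x\in X$ with $x_i=0$ for all but finitely many $i$. It is dense and $\Gamma$-invariant. For a map $f$ from $\Xf$ or $X$ to a group $G$, put
\[D(f)=\{i\in H: f(x)\neq f(y)\text{ for some }x,y\in\Xf\text{ differing only at }i\}.\]

\begin{lem}\label{lem: D}
The sets $D(f)$ have the following properties.
\begin{enumerate}
\item[(i)] If $x,y\in\Xf$ agree on $D(f)$, then $f(x)=f(y)$.
\item[(ii)] A map $f:\Xf\to G$ with $D(f)$ finite extends continuously to $X$.
\item[(iii)] If $f:X\to G$ is continuous, then $D(f)$ is finite, and $f(x)$ is determined by $x|_{D(f)}$ for all $x\in X$.
\item[(iv)] If $\gamma\in\Gamma$ and $g\in G$ satisfy $f(\gamma x)=gf(x)g^{-1}$ for all $x\in\Xf$, then $\gamma D(f)=D(f)$.
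\end{enumerate}
\end{lem}

\begin{proof}
(i) Pass from $x$ to $y$ by changing one coordinate at a time.

(ii) Let $\bar x$ equal $x$ on $D(f)$ and $0$ elsewhere. The map $x\mapsto f(\bar x)$ is continuous on $X$, and it extends $f$ by (i).

(iii) By compactness, $f$ is determined by a finite set of coordinates, which must contain $D(f)$. The equality $f(x)=f(\bar x)$ holds on $\Xf$, hence on $X$ by density.

(iv) The points $x,y$ differ only at $i$ if and only if $\gamma x,\gamma y$ differ only at $\gamma i$. Also, $f(x)=f(y)$ if and only if $f(\gamma x)=f(\gamma y)$.
\end{proof}

\section{Continuous cocycle superrigidity for left-right shifts}\label{sec: cocycle}

We now prove Theorem \ref{thm: cocycle}. The limits $b_\pm$ below come from \cite{Schmidt, CJ} and are normalized at $\zero$ as in \cite{Cohen}. The finite intersection in Claim 1 is the observation of \cite[Lemma 3.3]{CJ}. The passage from one factor of $\Gamma$ to the other in Claim 3 is standard, see \cite[\S 2.1]{CJ} and the proof of \cite[Theorem 2.12]{BT}. The new point is Claim 2.

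\begin{proof}[Proof of Theorem \ref{thm: cocycle}]
Let $c:\Gamma\times X\to G$ be a continuous cocycle. Since $\Gamma$ fixes $\zero$, the map $\delta(\gamma)=c(\gamma,\zero)$ is a homomorphism. Put $s=(a,e)$ and $R=\{e\}\times H$. The group $R$ commutes with $H\times\{e\}$ and acts transitively on $H$.

Let $x\in\Xf$. As $a$ has infinite order, $s^nx\to\zero$ when $|n|\to\infty$. Thus, for each $\gamma\in\Gamma$,
\begin{equation}\label{eq: far}
c(\gamma,s^nx)=\delta(\gamma)\quad\text{whenever $|n|$ is large enough.}
\end{equation}
For $n\in\Z$, set $b_n(x)=\delta(s)^{-n}c(s^n,x)$. By \eqref{eq: far}, for large $|n|$ we have
\[b_{n+1}(x)=\delta(s)^{-n-1}c(s,s^nx)c(s^n,x)=b_n(x).\]
So we may define $b_\pm:\Xf\to G$ by $b_\pm(x)=\lim_{n\to\pm\infty}b_n(x)$. Note that $b_\pm(\zero)=e$.

\medskip
\textbf{Claim 1}: $D(b_+)\cap D(b_-)$ is finite, and $D(b_+)\cup D(b_-)\neq H$.

Let $F$ be the finite set $D(c(s,\cdot))$. Then $c(s,s^kx)$ is determined by the restriction of $x$ to $a^{-k}F$. For $n\geq1$,
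\begin{align*}
c(s^n,x)&=c(s,s^{n-1}x)\cdots c(s,x),\\
c(s^{-n},x)&=c(s,s^{-n}x)^{-1}\cdots c(s,s^{-1}x)^{-1}.
\end{align*}
Therefore
\[D(b_+)\subseteq\bigcup_{k\geq0}a^{-k}F,\qquad D(b_-)\subseteq\bigcup_{l\geq1}a^lF.\]
If $a^{-k}F$ meets $a^lF$, then $a^{k+l}\in FF^{-1}$, which bounds $k+l$. So the intersection is finite. The union lies in $\langle a\rangle F$, which is a proper subset of $H$ since $\langle a\rangle$ has infinite index.

\medskip
\textbf{Claim 2}: $b_+=b_-$.

Let $t\in R$ and $x\in\Xf$. From $s^nt=ts^n$ and \eqref{eq: far}, for large $|n|$ we get
\[c(s^n,tx)c(t,x)=c(t,s^nx)c(s^n,x)=\delta(t)c(s^n,x).\]
Multiply on the left by $\delta(s)^{-n}$, which commutes with $\delta(t)$, and let $n\to\pm\infty$. This gives
\begin{equation}\label{eq: R}
b_\pm(tx)c(t,x)=\delta(t)b_\pm(x).
\end{equation}
Hence $u(x)=b_+(x)b_-(x)^{-1}$ satisfies $u(tx)=\delta(t)u(x)\delta(t)^{-1}$, and $D(u)$ is $R$-invariant by Lemma \ref{lem: D}(iv). But $D(u)\subseteq D(b_+)\cup D(b_-)\neq H$ and $R$ is transitive, so $D(u)=\emptyset$. By Lemma \ref{lem: D}(i), $u$ is constant, with value $u(\zero)=e$.

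\medskip
By Claims 1 and 2, the map $b=b_+=b_-$ has finite $D(b)$. By Lemma \ref{lem: D}(ii), it extends to a continuous map $b:X\to G$. Put $\omega(\gamma,x)=b(\gamma x)c(\gamma,x)b(x)^{-1}$.

\medskip
\textbf{Claim 3}: $\omega(\gamma,x)=\delta(\gamma)$ for all $\gamma\in\Gamma$ and $x\in X$.

For $\gamma\in R$, this follows from \eqref{eq: R} and the density of $\Xf$. Let $\gamma\in H\times\{e\}$. For $t\in R$, expanding $\omega(\gamma t,x)=\omega(t\gamma,x)$ gives
\[\omega(\gamma,tx)=\delta(t)\omega(\gamma,x)\delta(t)^{-1}.\]
By Lemma \ref{lem: D}(iii) and (iv), the set $D(\omega(\gamma,\cdot))$ is finite and $R$-invariant, hence empty. So $\omega(\gamma,x)=\omega(\gamma,\zero)=\delta(\gamma)$. The two factors generate $\Gamma$, and the claim follows from the cocycle identity.
\end{proof}

\section{Continuous orbit equivalence rigidity for wreath product actions}\label{sec: coe}

Theorem \ref{thm: main} will follow from the next result, which is the rigidity statement of \cite[Theorem 4.7]{J} for the left-right action.

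\begin{thm}\label{thm: coe}
Let $H$ be an infinite icc group such that $\Gamma\curvearrowright X$ is continuous cocycle superrigid, and let $\Lambda\leq\Sym(X_0)$ act freely. Let $G\curvearrowright Y$ be topologically free and continuously orbit equivalent to $W(\Lambda)\curvearrowright X$. Then $G\curvearrowright Y$ is topologically conjugate to $W(\Lambda')\curvearrowright X$ for some $\Lambda'\leq\Sym(X_0)$ that acts freely and has the same orbits as $\Lambda$.
\end{thm}

Three ingredients are taken from Steps 1, 2 and 4 of Jiang's proof, which in turn follows \cite{DV}: the corrected map $\phi$, the measure argument for its surjectivity, and the use of $\Delta$ to reduce to one coordinate. There are two changes. First, the injectivity of $\phi$ comes from a single finite set that is invariant under conjugation by $\Gamma$. Second, we apply the reduction to one coordinate to both $c_G$ and $c_W$. This identifies the centralizer of $\Delta$ in $G$ and replaces the remaining steps.

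\begin{proof}
Write $W=W(\Lambda)$. By Lemma \ref{lem: wreath}(i) and \S\ref{subsec: coe}, we may assume that $G\leq\Homeo(X)$ and $[[G]]=[[W]]$.

\medskip
\textbf{Step 1}. We reduce to the case $\Gamma\leq G$.

Apply cocycle superrigidity to the restriction of $c_G$ to $\Gamma\times X$. We obtain a continuous map $b:X\to G$ and a homomorphism $\delta:\Gamma\to G$ such that the cocycle
\[\omega(w,x)=b(wx)c_G(w,x)b(x)^{-1}\qquad(w\in W,\ x\in X)\]
equals $\delta(w)$ when $w\in\Gamma$. The continuous map $\phi:X\to X$ given by $\phi(x)=b(x)x$ then satisfies
\begin{equation}\label{eq: phi}
\phi(\gamma x)=b(\gamma x)c_G(\gamma,x)x=\delta(\gamma)\phi(x)\qquad(\gamma\in\Gamma).
\end{equation}

To see that $\phi$ is injective, consider
\[N=\{w\in W:\omega(w,x)=e\text{ for some }x\in X\}.\]
If $\omega(w,x)=e$, then $c_G(w,x)$ lies in the finite set $E=b(X)^{-1}b(X)$. By \eqref{eq: inverse}, $N$ is contained in $c_W(E\times X)$, which is finite by compactness. Moreover, $N$ is invariant under conjugation by $\Gamma$, because
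\[\omega(\gamma w\gamma^{-1},\gamma x)=\delta(\gamma)\omega(w,x)\delta(\gamma)^{-1}.\]
Lemma \ref{lem: wreath}(iii) gives $N\subseteq\Lambda_{(e)}$. Conjugating by $(h,e)$ with $h\neq e$ gives $N\subseteq\Lambda_{(h)}$ as well, so $N=\{e\}$. Now suppose that $\phi(x)=\phi(y)$, and put $g=b(y)^{-1}b(x)$ and $w=c_W(g,x)$. Then $wx=gx=y$, and $\omega(w,x)=b(y)gb(x)^{-1}=e$ by \eqref{eq: inverse}. Hence $w=e$ and $x=y$.

To see that $\phi$ is surjective, let $\mu$ be the product of the uniform probability measures on $X_0$. It is $W$-invariant and has full support. Since $\phi(x)=c_W(b(x),x)x$, there is a finite clopen partition of $X$ on each piece of which $\phi$ agrees with an element of $W$. The images of the pieces are disjoint by injectivity, so $\mu(\phi(X))=1$. As $\phi(X)$ is closed, it equals $X$.

Thus $\phi$ is a homeomorphism, and it belongs to $[[G]]$. The group $\phi^{-1}G\phi$ is topologically free and has full group $\phi^{-1}[[G]]\phi=[[W]]$. It contains $\Gamma$ by \eqref{eq: phi}. We replace $G$ by this group.

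\medskip
\textbf{Step 2}. Let $K$ be either $G$ or $W$, and let $f\in[[W]]$ commute with $\Delta$. We show that $c_K(f,x)$ depends only on $x_e$ and commutes with $\Delta$.

Let $d\in\Delta$. Since $d\in K$, expanding $c_K(fd,x)=c_K(df,x)$ gives
\begin{equation}\label{eq: Delta}
c_K(f,dx)=d\,c_K(f,x)\,d^{-1}.
\end{equation}
By Lemma \ref{lem: D}(iii) and (iv), the set $D(c_K(f,\cdot))$ is finite and $\Delta$-invariant. It lies in $\{e\}$ by \eqref{eq: icc}, so $c_K(f,x)$ depends only on $x_e$. As $(dx)_e=x_e$, equation \eqref{eq: Delta} now says that $c_K(f,x)$ commutes with $d$.

\medskip
\textbf{Step 3}. We identify $G$.

Let $B$ be the centralizer of $\Delta$ in $G$, and let $g\in B$. By Step 2 with $K=W$ and Lemma \ref{lem: wreath}(iii), the element $c_W(g,x)$ lies in $\Lambda_{(e)}$ and depends only on $x_e$. So $g$ changes only the coordinate $x_e$, and it does so by a permutation of $X_0$ that preserves each $\Lambda$-orbit. These permutations form a group $\Lambda'\leq\Sym(X_0)$, and $B=\Lambda'_{(e)}$ as groups of homeomorphisms. If the permutation given by $g$ fixes a symbol, then $g$ fixes a cylinder set pointwise, so $g=e$. Hence $\Lambda'$ acts freely.

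By Step 2 with $K=G$, we have
\begin{equation}\label{eq: B}
c_G(\lambda,x)\in B\qquad(\lambda\in\Lambda_{(e)},\ x\in X).
\end{equation}
Since $c_G(\lambda,x)x=\lambda x$, the group $\Lambda'$ is transitive on each $\Lambda$-orbit. So $\Lambda$ and $\Lambda'$ have the same orbits.

Finally, by \eqref{eq: inverse}, every element of $G$ has the form $c_G(w,x)$ with $w\in W$. Write $w$ as a product of elements of $\Gamma\cup\Lambda_{(e)}$. The cocycle identity, the inclusion $\Gamma\leq G$ and \eqref{eq: B} express $c_G(w,x)$ as a product of elements of $\Gamma\cup B$. Therefore $G=\langle\Gamma,\Lambda'_{(e)}\rangle$ is the image of $W(\Lambda')$ in $\Homeo(X)$. The action of $W(\Lambda')$ is faithful by Lemma \ref{lem: wreath}(i), which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The translation group $\Lambda$ acts freely and transitively on $X_0=\Z/p\Z$. So $W(\Lambda)\curvearrowright X$ is topologically free and minimal by Lemma \ref{lem: wreath}.

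Let $a\in H$ have infinite order. Its centralizer contains $\langle a\rangle$ and has infinite index, because $H$ is icc. Hence Theorem \ref{thm: cocycle} applies. By Theorem \ref{thm: coe}, any topologically free action that is continuously orbit equivalent to $W(\Lambda)\curvearrowright X$ is conjugate to some $W(\Lambda')\curvearrowright X$ with $\Lambda'$ free and transitive on $X_0$. Such a group has order $p$, so it is generated by a $p$-cycle. Thus $\sigma\Lambda'\sigma^{-1}=\Lambda$ for some $\sigma\in\Sym(X_0)$. The homeomorphism $(x_i)_i\mapsto(\sigma x_i)_i$ commutes with $\Gamma$ and conjugates $\Lambda'_{(e)}$ onto $\Lambda_{(e)}$. It therefore conjugates $W(\Lambda')$ onto $W(\Lambda)$.
\end{proof}

\section{Questions}\label{sec: questions}

The arguments above do not answer the following questions.

1. Does the conclusion of Theorem \ref{thm: main} hold when $H$ is an infinite locally finite icc group, such as the group of finitely supported permutations of $\mathbb N$?

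2. Suppose that $H$ satisfies the hypothesis of Theorem \ref{thm: cocycle} and has trivial centre, but is not icc. Which topologically free actions are continuously orbit equivalent to its left-right wreath product action with base $\Z/p\Z$?

\end{document}
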